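# Exact Alphabet Sizes for Consistent Distributed Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the distributed learning model of Predd, Kulkarni and Poor, each of $n$ identical agents holds one training example and answers a broadcast query with one symbol. We determine how many symbols are needed. For every bounded loss that is continuous on a compact action space, a universally consistent ensemble exists if and only if the alphabet size is at least an explicit affine rank of the loss. Thus $K$-class classification requires exactly $K$ symbols, and no finite alphabet suffices for median regression. Least squares regression with unbounded labels in $\mathbb R^q$ requires exactly $q+2$ symbols. The converses place no regularity conditions on the agent or fusion rules, and the positive results hold almost surely. We also find the minimax excess risk of classification with $\beta$-smooth densities on $[0,1]^d$. It is of order $n^{-\beta/(2\beta+2d)}$ with $K$ symbols, while one more symbol restores the centralized rate $n^{-\beta/(2\beta+d)}$.

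## I. Introduction

### A. Models for Distributed Learning

Suppose that a feature $X\in\mathbb R^d$ and a label $Y\in\mathcal Y$ have an unknown joint distribution $\mathbf P_{XY}$. After seeing $X$, a learner chooses an action $a\in\mathcal A$ and pays $l(a,Y)$. Write $L^\star$ for the least expected loss of any decision rule. A method that learns from an i.i.d. sample is *universally consistent* if its expected loss tends to $L^\star$ whatever $\mathbf P_{XY}$ may be.

Predd, Kulkarni and Poor [1] asked whether this remains possible when the sample is scattered over a network. In their model, agent $i$ holds only $(X_i,Y_i)$. A fusion center broadcasts $X$, every agent returns one symbol, and the center acts on the replies. All agents follow the same rule and randomize privately. The alphabets studied in [1] are $\{0,1\}$ and $\{\text{abstain},0,1\}$. Besides reducing classification with abstention to Stone's theorem, that paper proves three results:

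- Two symbols give weak universal consistency in binary classification.
- Three symbols give weak consistency in regression, provided $\mathbf P_X$ has compact support.
- Two symbols do not give universal consistency in regression, provided the agent rules converge pointwise and the fusion rules are symmetric and Lipschitz.

Both sides of the threshold for regression therefore carry extra hypotheses. Strong consistency of the two positive results, and rates of convergence, were left for future work.

We remove these hypotheses and find the threshold for general losses. It equals the *rank* of the loss: the largest number of affinely independent functions $l(a,\cdot)$, counting only actions that are uniquely optimal for some label distribution. Some consequences follow.

| Problem | Least number of symbols |
|---|---|
| Classification with $K$ classes | $K$ |
| $K$ classes and a reject option of cost in $(0,1-1/K)$ | $K+1$ |
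| $q$ binary labels, Hamming loss | $q+1$ |
| Least squares, $Y\in\mathbb R^q$, $\mathbf E\lVert Y\rVert^2<\infty$ | $q+2$ |
| Loss $\lvert a-y\rvert^p$ on $[0,1]$, $p$ an even integer | $p+1$ |
| The same loss for any other $p>0$ | no finite number |

Whenever consistency is possible, we obtain it almost surely.

We then ask what is lost by using the smallest alphabet. For classification, the dimension $d$ in the minimax rate is replaced by $2d$, and allowing abstention removes this penalty. So the slowdown seen in the one-bit rule of [1] is shared by every one-bit ensemble.

### B. Motivation and Background

The model describes networks of mass-produced sensors that run one program and have very little bandwidth. Distributed nonparametric estimation under bit budgets [2], [3] and one-bit mean estimation [4], [5] are by now well developed. Those works allow different machines to use different encoders. The obstruction studied here comes from requiring a common rule, and it is absent from their models.

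The closest converses are those of Zhang, Blum, Kaplan and Lu [6] and of Acharya and Sun [7]. The first shows that quantized data cannot identify a parameter of too high a dimension. The second shows that identical private-coin encoders with too small an alphabet cannot estimate a discrete distribution. Our converse starts from the same dimension count, but two further difficulties arise. Indistinguishable distributions may share an optimal action. Also, the indistinguishable pairs change with $n$ and with the query, whereas refuting universal consistency requires one fixed distribution.

The affine dimension of a loss matrix appears in the theory of surrogate losses. Ramaswamy and Agarwal [8] show that it is an upper bound on the convex calibration dimension; see [9] for a recent rank computation and [10] for the related notion of elicitation complexity. Our fusion rule uses the low-rank decoding idea of Ramaswamy, Agarwal and Tewari [11]. In the present model the affine dimension turns out to be necessary as well as sufficient.

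Finally, the replacement of $d$ by $2d$ is known under local differential privacy, from the work of Berrett and Butucea [12]. Strong universal consistency under that constraint is proved in [13], [14]. Our agents are under no privacy constraint, so the lower bounds for that model do not apply.

### C. Organization

Section II fixes the model and defines the rank. Sections III and IV prove sufficiency and necessity for bounded losses. Section V treats regression with unbounded labels, and Section VI treats rates. Section VII concludes. Auxiliary facts are collected in the appendix.

## II. Preliminaries

The label space $\mathcal Y$ is a standard Borel space, $D_n=\{(X_i,Y_i)\}_{i=1}^n$ is the sample, and $B_r(x)$ is the closed Euclidean ball.

An *$m$-symbol ensemble* has an alphabet $\mathcal S$ of size $m$; abstention, if allowed, counts as a symbol. For each $n$ it specifies a Markov kernel $Q_n(s\mid x,x',y)$ and a measurable, possibly randomized, fusion rule $g_n:\mathbb R^d\times\mathcal S^n\to\mathcal A$. On query $x$, agent $i$ draws its response from $Q_n(\cdot\mid x,X_i,Y_i)$, using a private uniform random variable $U_i$. We write $N_s$ for the number of agents that send $s$. The following property drives the converses.

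**(A)** For a fixed query $x$, the responses are i.i.d. with law $\int Q_n(\cdot\mid x,x',y)\,\mathbf P_{XY}(dx',dy)$, which is linear in $\mathbf P_{XY}$.

Suppressing the responses from the notation for $g_n$, put
$$L_n=\mathbf E\{l(g_n(X),Y)\mid D_n\},\qquad \tilde L_n=\mathbf E\{l(g_n(X),Y)\mid D_n,U_1,\dots,U_n\}.$$
The second quantity also freezes the agents' coin flips.

**Definition 1.** An ensemble is *universally consistent* if $\mathbf E\{L_n\}\to L^\star$ for every $\mathbf P_{XY}$. It is *strongly universally consistent* if $L_n\to L^\star$ almost surely for every $\mathbf P_{XY}$.

Except in Section V, we assume the following.

**(B)** $\mathcal A$ is a compact metric space, $0\le l\le1$, and $l(a,y)$ is continuous in $a$ and measurable in $y$.

For a finite measure $\mu$ on $\mathcal Y$, let
$$l(a,\mu)=\int l(a,y)\,\mu(dy),\qquad H(\mu)=\min_a l(a,\mu),\qquad R(a,\mu)=l(a,\mu)-H(\mu).$$
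An action is *Bayes* for $\mu$ if its regret $R(a,\mu)$ is zero. If $\mu_x$ denotes the conditional law of $Y$ given $X=x$, then every decision rule $g$ satisfies
$$\mathbf E\{l(g(X),Y)\}-L^\star=\int R(g(x),\mu_x)\,\mathbf P_X(dx).\tag{1}$$

**Definition 2.** An action $a$ is *exposed* by a label distribution $\mu$ if it is Bayes for $\mu$ and every Bayes action $b$ for $\mu$ has $l(b,\cdot)=l(a,\cdot)$. Let $W$ be the linear span of the functions $l(a,\cdot)-l(b,\cdot)$, where $a$ and $b$ range over exposed actions. The *rank* of the loss is $k=1+\dim W$, which may be infinite.

Let $\mathcal A_0$ be the closure of the set of exposed actions. By Lemma 4 in the appendix, $\mathcal A_0$ contains a Bayes action for every finite measure.

The ranks of the bounded losses in the table are easy to compute. Each prediction is exposed by the corresponding point mass, and rejection is exposed by the uniform distribution.

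- For zero-one loss, $W$ consists of the vectors in $\mathbb R^K$ with sum zero. Adding the reject option gives $W=\mathbb R^K$.
- For Hamming loss, $W$ is spanned by the $q$ functions $1-2y_j$.
- For $|a-y|^p$ with $p$ even, $W$ consists of the polynomials of degree less than $p$.
- For other $p$, the functions $|a-\cdot|^p$, $0<a<1$, are linearly independent, because each fails to be infinitely differentiable at a different point.

Throughout, $C$ denotes a finite constant that does not depend on $n$ or $x$ and may change from line to line.

## III. Distributed Decisions with Enough Symbols

Suppose $k<\infty$. Choose exposed actions $a_1,\dots,a_k$ with affinely independent loss functions. Every exposed action $a$ has a unique representation
$$l(a,\cdot)=\sum_{s=1}^k\lambda_s(a)\,l(a_s,\cdot),\qquad \sum_{s=1}^k\lambda_s(a)=1.\tag{2}$$
The coefficients are affine functions of the values of $l(a,\cdot)$ at $k-1$ suitably chosen labels. Hence (2) extends to $\mathcal A_0$, with continuous bounded coefficients.

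Let $\bar l=k^{-1}\sum_s l(a_s,\cdot)$ and $w_s=\gamma\,(\bar l-l(a_s,\cdot))$. Here $\gamma>0$ is any constant for which all $w_s\ge-1$; for instance, $\gamma=1$ will do. Note that $\sum_s w_s=0$, and so $|w_s|\le k$. With $\mathcal S=\{1,\dots,k\}$, the agents use the rule
$$Q_n(s\mid x,X_i,Y_i)=\frac1k\Big(1+1_{\{X_i\in B_{r_n}(x)\}}\,w_s(Y_i)\Big),\tag{3}$$
and the fusion center chooses
$$g_n(x)\in\arg\max_{a\in\mathcal A_0}\ \sum_{s=1}^k\lambda_s(a)N_s .\tag{4}$$
An agent near the query favors the actions that do well on its own label. All other agents send a uniformly random symbol.

### A. Main Result and Comments

**Theorem 1.** *Assume (B) and $k<\infty$. If $r_n\to0$ and $r_n^d\sqrt n\to\infty$, then the $k$-symbol ensemble (3)–(4) is universally consistent and strongly universally consistent. If moreover $r_n^d\sqrt{n/\log n}\to\infty$, then $\tilde L_n\to L^\star$ almost surely for every $\mathbf P_{XY}$.*

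For $K$-class classification, take $\gamma=K$. Nearby agents then report their labels, and (4) is a plurality vote. For $K=2$ this is the one-bit ensemble of [1, Theorem 2]. That ensemble is thus strongly consistent under exactly the conditions for which weak consistency was known.

### B. Proof of Theorem 1

**Lemma 1.** *Let $\mu$ be a finite measure and $Z\in\mathbb R^k$. If $\hat a$ maximizes $\sum_s\lambda_s(a)Z_s$ over $\mathcal A_0$, then*
$$R(\hat a,\mu)\le C\max_s\Big|Z_s-\int w_s\,d\mu\Big|.$$

*Proof.* Let $a^*\in\mathcal A_0$ be Bayes for $\mu$. By (2), $\sum_s\lambda_s(a)w_s=\gamma(\bar l-l(a,\cdot))$. Therefore
$$\gamma R(\hat a,\mu)=\sum_s\big(\lambda_s(a^*)-\lambda_s(\hat a)\big)\int w_s\,d\mu\le\sum_s\big(\lambda_s(a^*)-\lambda_s(\hat a)\big)\Big(\int w_s\,d\mu-Z_s\Big).$$
The coefficients are bounded. ∎

Write $p_n(x)=\mathbf P_X(B_{r_n}(x))$. By Lemma 5, $\mathbf P_X$-almost every $x$ satisfies
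$$\sqrt n\,p_n(x)\to\infty,\qquad \mathbf E\{w_s(Y)\mid X\in B_{r_n}(x)\}\to\int w_s\,d\mu_x\quad\text{for all }s.\tag{5}$$
Fix such an $x$ and define
$$Z_{ns}=\frac{kN_s-n}{np_n(x)},\qquad \bar Z_{ns}=\mathbf E\{Z_{ns}\mid D_n\}=\frac{1}{np_n(x)}\sum_{i=1}^n1_{\{X_i\in B_{r_n}(x)\}}w_s(Y_i).$$
Since $\sum_s\lambda_s(a)=1$, the action (4) also maximizes $\sum_s\lambda_s(a)Z_{ns}$.

The mean of $\bar Z_{ns}$ is the conditional expectation in (5). By Lemma 6, except with probability $2n^{-2}$,
$$|\bar Z_{ns}-\mathbf E\bar Z_{ns}|\le C\Big(\sqrt{\frac{\log n}{np_n(x)}}+\frac{\log n}{np_n(x)}\Big).$$
Eventually $np_n(x)\ge\sqrt n$, so the Borel–Cantelli lemma gives $\bar Z_{ns}\to\int w_s\,d\mu_x$ almost surely.

Given $D_n$, the variance of $N_s$ is at most $n/4$. Hence
$$\mathbf E\{|Z_{ns}-\bar Z_{ns}|\mid D_n\}\le\frac{k}{2\sqrt n\,p_n(x)}\to0.$$
Lemma 1 now shows that $\mathbf E\{R(g_n(x),\mu_x)\mid D_n\}\to0$ almost surely. By Fubini's theorem, with probability one this convergence holds for almost every $x$. Regrets are at most $1$, so (1) and bounded convergence give $L_n\to L^\star$ almost surely and in mean.

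For the last assertion, apply Lemma 6 to $N_s$ itself. Except with probability $2n^{-2}$,
$$|Z_{ns}-\mathbf EZ_{ns}|\le C\sqrt{\log n/n}\,\big/\,p_n(x).$$
Under the stronger condition on $r_n$, the right side tends to zero for almost every $x$. Thus $R(g_n(x),\mu_x)\to0$ almost surely, and we conclude in the same way. ∎

## IV. Distributed Decisions with Too Few Symbols

We now allow arbitrary agent and fusion rules, and restrict only the size of the alphabet.

### A. Main Result and Comments

**Theorem 2.** *Assume (B), and let $m<k\le\infty$. There is a constant $c>0$, depending only on $l$ and $m$, with the following property. For every $m$-symbol ensemble and any two mutually singular probability measures $\pi_0,\pi_1$ on $\mathbb R^d$, there is a distribution $\mathbf P_{XY}$ such that $\mathbf P_X$ is a mixture of $\pi_0$ and $\pi_1$ and*
$$\limsup_{n\to\infty}\mathbf E\{L_n\}\ge L^\star+c.$$
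*Consequently, a universally consistent $m$-symbol ensemble exists if and only if $m\ge k$.*

The bad distribution does not depend on $n$, and the gap $c$ does not depend on the ensemble. The measures $\pi_0,\pi_1$ can be two point masses, or two smooth densities with disjoint supports.

Theorem 4 of [1] assumes that one response can change the estimate by only $O(1/n)$. This rules out fusion rules that amplify the signal of a vanishing fraction of informed agents, as local averaging methods do. Theorem 2 covers those rules too.

The assumption of identical agents, which is part of the model of [1], is essential. If the agents formed $k-1$ equal groups known to the center, group $s$ could send one bit saying whether (3) produced $s$. The proof of Theorem 1 would then go through.

### B. Proof of Theorem 2

The next lemma turns a direction that the ensemble cannot detect into a uniform lower bound on average regret. It will be used again in Section VI.

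Given label distributions $\nu_1,\dots,\nu_J$, write $\nu_\theta=\sum_j\theta_j\nu_j$ for $\theta\in\mathbb R^J$. Write also $\langle a,\theta\rangle=\sum_j\theta_j\,l(a,\nu_j)$ and $\Theta=[0,1]^J$.

**Lemma 2.** *Let each of the actions $a_0,\dots,a_I$ be exposed by some mixture of the $\nu_j$. Let $V\subset[-1,1]^J$ be compact, and suppose that for each $v\in V$ the numbers $\langle a_i,v\rangle$, $0\le i\le I$, are not all equal. Then there are $\epsilon\in(0,1/4]$ and $c_0>0$ for which the following holds.*

*Let a random action $\hat a$ have law $\Pi_\theta$, measurable in $\theta\in\Theta$. Suppose that some $v\in V$ satisfies*
$$\mathrm{TV}(\Pi_{\theta+\epsilon v},\Pi_{\theta-\epsilon v})\le\tfrac12\quad\text{for all }\theta\in\Theta_\epsilon:=[\epsilon,1-\epsilon]^J.$$
*Then $\int_\Theta\mathbf E_\theta\{R(\hat a,\nu_\theta)\}\,d\theta\ge c_0$.*

*Proof.* We first choose $\epsilon$. Let $\omega^i$ be mixture weights that expose $a_i$. Put $\theta^i=\omega^i/2+\epsilon\mathbf 1\in\Theta_\epsilon$, and let $b_i$ be Bayes for $\nu_{\theta^i}$. As $\epsilon\to0$, every limit point of $b_i$ is Bayes for $\nu_{\omega^i}$. Thus $l(b_i,\nu_j)\to l(a_i,\nu_j)$ for every $j$. Since $V$ is compact, we can fix $\epsilon$ so small that for each $v\in V$ the numbers $\langle b_i,v\rangle$ are not all equal.

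For $\theta\in\Theta_\epsilon$ and $v\in V$, define
$$\Delta(\theta,v)=\min_a\big[R(a,\nu_{\theta+\epsilon v})+R(a,\nu_{\theta-\epsilon v})\big]=2H(\nu_\theta)-H(\nu_{\theta+\epsilon v})-H(\nu_{\theta-\epsilon v}).$$
This function is continuous and nonnegative, and every Bayes action for $\nu_\theta$ attains the minimum. We claim that
$$D(v):=\int_{\Theta_\epsilon}\Delta(\theta,v)\,d\theta>0\qquad\text{for every }v\in V.$$

Suppose instead that $D(v)=0$. Then $\Delta(\cdot,v)$ vanishes on $\Theta_\epsilon$. So an action that is Bayes at $\theta\in\Theta_\epsilon$ is also Bayes at both points $\theta\pm\epsilon v$. Let $b,b'$ be Bayes at $\theta,\theta'\in\Theta_\epsilon$ respectively. The linear function $\varphi=\langle b,\cdot\rangle-\langle b',\cdot\rangle$ satisfies $\varphi(\theta\pm\epsilon v)\le0\le\varphi(\theta'\pm\epsilon v)$, and hence
$$2\epsilon\,|\varphi(v)|\le\varphi(\theta'-\theta).\tag{6}$$
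Divide the segment from $\theta^0$ to $\theta^i$ into $T$ equal steps. Choose a Bayes action at each division point, with $b_0$ and $b_i$ at the ends, and sum (6) over the steps. The increment $\theta'-\theta$ is the same at each step, so the right sides telescope:
$$2\epsilon\,|\langle b_0,v\rangle-\langle b_i,v\rangle|\le\frac1T\big(\langle b_0,\theta^i-\theta^0\rangle-\langle b_i,\theta^i-\theta^0\rangle\big).$$
Letting $T\to\infty$ gives $\langle b_i,v\rangle=\langle b_0,v\rangle$ for all $i$. This contradicts the choice of $\epsilon$ and proves the claim.

By continuity and compactness, $c_0:=\frac14\min_{v\in V}D(v)$ is positive. Put $\rho(\theta)=\mathbf E_\theta\{R(\hat a,\nu_\theta)\}$. For the direction $v$ in the hypothesis, the measure $\Pi_{\theta+\epsilon v}\wedge\Pi_{\theta-\epsilon v}$ has mass at least $1/2$. Therefore
$$\rho(\theta+\epsilon v)+\rho(\theta-\epsilon v)\ge\tfrac12\Delta(\theta,v).$$
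Integrating over $\Theta_\epsilon$ gives $2\int_\Theta\rho\ge D(v)/2$, as required. ∎

Since $m<k$, there are exposed actions $a_0,\dots,a_m$ with affinely independent loss functions. Choose labels $y_1,\dots,y_m$ such that the matrix
$$\big[\,l(a_i,y_j)-l(a_0,y_j)\,\big]_{i,j=1}^m$$
is nonsingular. Let $J=2m+1$. Take $\nu_1,\dots,\nu_m$ to be the point masses at these labels, and take $\nu_{m+1},\dots,\nu_J$ to be distributions exposing $a_0,\dots,a_m$. By nonsingularity, Lemma 2 applies to
$$V=\{v\in\mathbb R^J:\ \|v\|_\infty=1,\ v_j=0\text{ for }j>m\}.$$

For $\theta\in\Theta$, define the joint distribution
$$\mathbf P_\theta=\frac1J\,\pi_0\otimes\nu_\theta+\Big(1-\frac1J\sum_j\theta_j\Big)\pi_1\otimes\nu_1 ,$$
and let $e_n(\theta)=\mathbf E\{L_n\}-L^\star$ be the excess risk under $\mathbf P_\theta$. Because $\pi_0$ and $\pi_1$ are mutually singular, (1) gives
$$e_n(\theta)\ge\frac1J\int\mathbf E_\theta\{R(g_n(x),\nu_\theta)\}\,\pi_0(dx).\tag{7}$$

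Fix $n$ and $x$. By (A), the law of one response is an affine function of $\theta$. Its linear part takes values in the sum-zero subspace of $\mathbb R^m$, which has dimension $m-1$. That linear part therefore annihilates some $v\in V$. The action $g_n(x)$ then has the same law under $\theta+\epsilon v$ and $\theta-\epsilon v$, so Lemma 2 yields
$$\int_\Theta\mathbf E_\theta\{R(g_n(x),\nu_\theta)\}\,d\theta\ge c_0 .$$
The direction $v$ depends on $n$ and $x$, but $c_0$ does not. Thus (7) implies $\int_\Theta e_n\ge c_0/J$ for every $n$.

Since $0\le e_n\le1$, the reverse Fatou lemma gives $\int_\Theta\limsup_n e_n\ge c_0/J$. Hence some fixed $\theta$ satisfies $\limsup_n e_n(\theta)\ge c_0/J$. The final assertion follows on combining this with Theorem 1. ∎

## V. Distributed Regression with and without Abstention

Now let $\mathcal A=\mathcal Y=\mathbb R^q$ and $l(a,y)=\|a-y\|^2$. Assume only that $\mathbf E\|Y\|^2<\infty$, and put $\eta(x)=\mathbf E\{Y\mid X=x\}$. Superscripts denote coordinates, and $[y]_c=y1_{\{|y|\le c\}}$.

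Take $\mathcal S=\{\text{abstain},0,1,\dots,q\}$. Agent $i$ abstains if $X_i\notin B_{r_n}(x)$. Otherwise it sends $j\in\{1,\dots,q\}$ with probability
$$\frac1{2q}\Big(1+\frac{[Y_i^j]_{c_n}}{c_n}\Big),$$
and sends $0$ with the remaining probability. Let $N$ be the number of agents that do not abstain. For a threshold $t_n$, the fusion center outputs
$$\hat\eta_n^j(x)=\frac{c_n(2qN_j-N)}{\max(N,t_n)},\qquad j=1,\dots,q.\tag{8}$$

### A. Main Result and Comments

**Theorem 3.** *Suppose that $c_n\to\infty$, $r_n\to0$, $t_n\ge c_n^2$ and $t_n/(nr_n^d)\to0$.*

*(a) The ensemble above satisfies $\mathbf E\{L_n\}\to L^\star$ for every distribution with $\mathbf E\|Y\|^2<\infty$.*

*(b) If also $t_n\ge c_n^2\log n$, then $L_n\to L^\star$ and $\tilde L_n\to L^\star$ almost surely for every such distribution.*

*(c) There is $c>0$, depending only on $q$, such that every ensemble with at most $q+1$ symbols has $\limsup_n\mathbf E\{L_n\}\ge L^\star+c$ for some distribution with $Y\in\{0,e_1,\dots,e_q\}$. Here $e_j$ are the standard basis vectors.*

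For $q=1$ and $t_n=c_n^2$, part (a) is [1, Theorem 3] with the same conditions on $c_n$ and $r_n$, but without compact support. Part (c) implies [1, Theorem 4] and drops all its restrictions on the rules.

The only change to the rule of [1] is the threshold in (8). Guarding a denominator in this way is a classical device [15, Theorem 23.3], also used in [13].

Without the threshold, the rule is not universally consistent for any $c_n\to\infty$ and $r_n\to0$. To see this, take $q=1$ and $Y\equiv0$, and choose $n_1<n_2<\cdots$ with $\sum_j(1/c_{n_j}+1/n_j)\le1$. Give $\mathbf P_X$ exactly $\lceil n_j/c_{n_j}\rceil$ atoms of mass $1/n_j$ for each $j$, and one further atom with the remaining mass. Place all atoms more than $\sup_n r_n$ apart. When $n=n_j$, exactly one agent votes with probability at least $1/(ec_n)$, and the estimate is then $\pm c_n$. The risk is at least $c_n/e$, which is unbounded.

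### B. Proof of Theorem 3

The excess risk of $\hat\eta_n$ is its squared $L^2(\mathbf P_X)$ distance from $\eta$, so in (a) and (b) we may treat each coordinate separately. Fix $j$, and write $Y,\eta,\hat\eta_n$ for the $j$th coordinates. For $x$ in the support of $\mathbf P_X$, put
$$\bar N=np_n(x),\qquad\eta_n(x)=\mathbf E\{[Y]_{c_n}\mid X\in B_{r_n}(x)\},\qquad\eta^*(x)=\sup_{r>0}\mathbf E\{|Y|\mid X\in B_r(x)\}.$$
Lemma 5 shows that $\eta^*\in L^2(\mathbf P_X)$, and that for almost every $x$,
$$|\eta_n(x)|\le\eta^*(x),\qquad\eta_n(x)\to\eta(x),\qquad\bar N/t_n\to\infty.\tag{9}$$
For the middle assertion, fix an integer $t$. Once $c_n\ge t$, truncation changes the local mean by at most $\mathbf E\{|Y|1_{\{|Y|>t\}}\mid X\in B_{r_n}(x)\}$. Let $n\to\infty$ and then $t\to\infty$.

The statistic $S=2qN_j-N$ is a sum of i.i.d. terms, one per agent. Each term is at most $2q$ in absolute value and vanishes if the agent abstains. Given that the agent votes, its term has mean $\eta_n(x)/c_n$.

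*Proof of (a).* Conditionally on $N$, the statistic $S$ has mean $N\eta_n(x)/c_n$ and variance at most $4q^2N$. Since $c_n^2\le t_n$,
$$\mathbf E\{(\hat\eta_n(x)-\eta(x))^2\mid N\}\le\frac{4q^2t_n}{\max(N,t_n)}+\Big(\frac{N\eta_n(x)}{\max(N,t_n)}-\eta(x)\Big)^2 .$$
For almost every $x$, (9) implies that $N/t_n\to\infty$ in probability, so the right side tends to zero in probability. It is bounded by $4q^2+(\eta^*(x)+|\eta(x)|)^2$, which is integrable. Dominated convergence proves (a).

*Proof of (b).* Consider $n$ large enough that $c_n\ge1$, and put $\Lambda=\max(\bar N,t_n)$. By Lemma 6, there is an event $E_n(x)$ of probability at least $1-4n^{-3}$ on which
$$\max\Big(|N-\bar N|,\ \Big|S-\frac{\bar N\eta_n(x)}{c_n}\Big|\Big)\le C_1\big(\sqrt{\bar N\log n}+\log n\big)\le\frac{2C_1\Lambda}{c_n}.\tag{10}$$
Here $C_1$ depends only on $q$, and the last step uses $\log n\le\Lambda/c_n^2$.

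For almost every $x$, the middle expression in (10), multiplied by $c_n/\bar N$, is at most $C_1(\sqrt{t_n/\bar N}+t_n/\bar N)$, which tends to zero. By (9) and the Borel–Cantelli lemma, $\hat\eta_n(x)\to\eta(x)$ almost surely.

Next we find a dominating function. Choose $n_0$ such that $c_n\ge\max(4C_1,1)$ for all $n\ge n_0$. On $E_n(x)$ we then have $\max(N,t_n)\ge\Lambda/2$, and hence
$$|\hat\eta_n(x)|\le2\eta^*(x)+4C_1.$$
In all cases $|\hat\eta_n(x)|\le2qc_n$. Therefore
$$\mathbf E\Big\{\sup_{n\ge n_0}\hat\eta_n(x)^2\Big\}\le(2\eta^*(x)+4C_1)^2+16q^2\sum_{n\ge n_0}c_n^2n^{-3}.$$
The series converges because $c_n^2=o(n)$.

It follows that $(\hat\eta_n(X)-\eta(X))^2$ tends to zero almost surely and has an integrable supremum. Apply conditional dominated convergence given the whole data sequence, or given that sequence together with all the $U_i$. This proves both statements in (b).

*Proof of (c).* Restrict the labels to $\{0,e_1,\dots,e_q\}$. Projecting an estimate onto their convex hull cannot increase its loss, so we may take that simplex as the action space. The loss $\frac12\|a-y\|^2$ then satisfies (B). Every action is exposed by a label distribution with that mean. Comparing the actions $e_j$ and $e_j/2$ with $0$ shows that $W$ contains $1-2y^j$ and $\frac14-y^j$. Hence $W$ is the space of all affine functions of $y$, and the rank is $q+2$. Theorem 2 applies. ∎

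## VI. Convergence Rates with and without Abstention

Let $\mathcal Y$ be finite. Call the loss *balanced* if there is a label distribution $\nu$, with $\nu_*:=\min_y\nu_y>0$, under which all exposed actions have the same expected loss. Equivalently, $\nu\perp W$. Zero-one loss and Hamming loss are balanced, with $\nu$ uniform.

Let $\mathcal P(\beta,G)$ consist of the distributions $\mathbf P\{X\in dx,\,Y=y\}=f_y(x)\,dx$ in which each $f_y$ vanishes outside $[0,1]^d$ and has $\beta$-Hölder norm at most $G$ on $\mathbb R^d$. That is, with $j=\lceil\beta\rceil-1$, all partial derivatives of order at most $j$ are bounded by $G$, and those of order $j$ are $(\beta-j)$-Hölder with constant $G$. Define
$$\mathcal R_n(m)=\inf_{m\text{-symbol ensembles}}\ \sup_{\mathcal P(\beta,G)}\big(\mathbf E\{L_n\}-L^\star\big).$$

### A. Main Result and Comments

**Theorem 4.** *Let $\mathcal Y$ be finite, and let the loss satisfy (B), be balanced, and have rank $k\ge2$. For every $\beta>0$ and every $G\ge G_0(\beta,d)$,*
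$$\mathcal R_n(m)\asymp\begin{cases}1,&m<k,\\ n^{-\beta/(2\beta+2d)},&m=k,\\ n^{-\beta/(2\beta+d)},&m>k,\end{cases}$$
*with constants independent of $n$. The last rate is also the minimax rate of a learner that sees all of $D_n$.*

For binary classification, the three cases are one symbol, one bit, and one bit with abstention. Abstention therefore improves the minimax exponent, and no further enlargement of the alphabet improves it again.

The centralized rate has the familiar form [16], and the reduction to independent local perturbations follows Assouad's method [17]. The new case is $m=k$, where we must exclude agent rules that reduce noise by using some symbols only rarely. Lemma 3 below shows that any rule either cannot detect some relevant direction or satisfies a likelihood ratio bound. The latter is the kind of bound imposed by local differential privacy, and we exploit it as in [12], [18].

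### B. Proof of Theorem 4

Write $f(x)=(f_y(x))_y$, viewed as a measure on $\mathcal Y$. By (1) and homogeneity, the excess risk of a rule $g$ is $\int_{[0,1]^d}R(g(x),f(x))\,dx$.

*Upper bounds.* The case $m<k$ is trivial. Let $\psi$ be a bounded kernel supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,\lceil\beta\rceil-1$. In Section III, take $\gamma$ so small that $|\psi w_s|\le1$.

If $m=k$, agent $i$ sends $s$ with probability
$$\frac1k\Big(1+\psi\Big(\frac{X_i-x}h\Big)w_s(Y_i)\Big).$$
If $m>k$, it does the same when $X_i\in B_h(x)$ and abstains otherwise. In both cases we use the fusion rule (4).

Put $N=\sum_{s=1}^kN_s$ and $Z_s=(kN_s-N)/(nh^d)$. Taylor's theorem gives
$$\mathbf EZ_s=\sum_yw_s(y)\int\psi(z)f_y(x+hz)\,dz=\sum_yw_s(y)f_y(x)+O(h^\beta).$$
Without abstention, the variance of $Z_s$ is $O(1/(nh^{2d}))$. With abstention, an agent contributes with probability $O(h^d)$, so the variance is $O(1/(nh^d))$. By Lemma 1, the excess risks are at most
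$$C\big(h^\beta+(nh^{2d})^{-1/2}\big)\qquad\text{and}\qquad C\big(h^\beta+(nh^d)^{-1/2}\big),$$
respectively. Take $h=n^{-1/(2\beta+2d)}$ in the first case and $h=n^{-1/(2\beta+d)}$ in the second.

*Lower bounds.* Define the compact set
$$V=\{e+t\nu:\ e\in W,\ t\in\mathbb R,\ \|e\|_1+|t|=1,\ \|e\|_1\ge\nu_*/4\}.$$
Every $v\in V$ has $\|v\|_1\le1$, and no element of $V$ is orthogonal to $W$. Thus Lemma 2 applies to $V$, the point masses on $\mathcal Y$, and the actions $a_1,\dots,a_k$. Let $\epsilon$ and $c_0$ be the resulting constants.

**Lemma 3.** *Let $u_\circ$ and $u_y$, $y\in\mathcal Y$, be probability vectors on $m\le k$ symbols, and put $Av=\sum_yv_y(u_y-u_\circ)$. There is $v\in V$ such that*
$$|(Av)(s)|\le3u_\circ(s)/\nu_*\quad\text{for every symbol }s.$$
*If $m<k$, there is $v\in V$ with $Av=0$.*

*Proof.* The map $A$ has rank at most $m-1$. If $m<k$, it annihilates some $e\in W$ with $\|e\|_1=1$, and this $e$ belongs to $V$.

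Let $m=k$. The space $W\oplus\mathbb R\nu$ has dimension $k$, so $A(e+t\nu)=0$ for some $e\in W$ and $t$ with $\|e\|_1+|t|=1$. If $\|e\|_1\ge\nu_*/4$, we are done.

Otherwise $|t|>3/4$. Put $\alpha_s=\max_y|u_y(s)-u_\circ(s)|$. From $A\nu=-Ae/t$ we obtain $(A\nu)(s)\le\nu_*\alpha_s/3$. On the other hand, $\alpha_s\le\max_yu_y(s)+u_\circ(s)$, and so
$$(A\nu)(s)\ge\nu_*\max_yu_y(s)-u_\circ(s)\ge\nu_*\alpha_s-2u_\circ(s).$$
Together these give $\alpha_s\le3u_\circ(s)/\nu_*$. In this case every $v\in V$ satisfies the required bound. ∎

Fix a $C^\infty$ probability density $f_\circ$, supported in $[0,1]^d$ and positive on $[1/4,3/4]^d$. Fix also a $C^\infty$ probability density $\phi$ supported in $(0,1)^d$. For an integer $M\ge1$, divide $[1/4,3/4]^d$ into $M^d$ cubes of side $h=1/(2M)$, with lower corners $z_j$. Put $\phi_j(x)=\phi((x-z_j)/h)$.

For parameters $\theta_j\in[0,1]^{\mathcal Y}$, $j=1,\dots,M^d$, define
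$$f_y=(1-\sigma)\,\nu_yf_\circ+bh^\beta\sum_j\theta_{jy}\phi_j,\qquad\sigma=bh^{\beta+d}\sum_{j,y}\theta_{jy}.\tag{11}$$
Let $G_0$ be one plus the Hölder norm of $f_\circ$. If $b>0$ is a sufficiently small constant, then $\sigma\le1/2$ and (11) defines a member of $\mathcal P(\beta,G)$ for all $M$ and $\theta$.

All actions in $\mathcal A_0$ tie under $\nu$, so Lemma 4 gives $H(t\nu+\mu)=tH(\nu)+H(\mu)$ for $t\ge0$. It follows that $R(a,t\nu+\mu)\ge R(a,\mu)$ for every action $a$. For $x$ in the $j$th cube, therefore,
$$R(a,f(x))\ge bh^\beta\phi_j(x)\,R(a,\theta_j).\tag{12}$$

Fix $j$, a query $x$ in that cube, and all parameters other than $\theta_j$. For $v\in V$ and $\theta_j\in[\epsilon,1-\epsilon]^{\mathcal Y}$, compare the two distributions with parameters $\theta_j\pm\epsilon v$. Let $\chi^2$ be the chi-square divergence between the corresponding laws of one observation available to the learner.

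*Centralized learner.* Take any $v\in V$. The two joint densities are at least $\nu_yf_\circ/2$, and their difference is
$$2\epsilon bh^\beta\Big(v_y\phi_j-h^d\nu_yf_\circ\sum_{y'}v_{y'}\Big).$$
Hence $\chi^2\le Cb^2h^{2\beta+d}$. Choose $M=\lceil n^{1/(2\beta+d)}\rceil$. Any ensemble can be simulated by a centralized learner, so this case also covers $m>k$.

*Ensemble with $m=k$.* Let $u_\circ$ be the law of a response when the agent's example has distribution $f_\circ\otimes\nu$. Let $u_y$ be its law when the feature has density $h^{-d}\phi_j$ and the label is $y$. These vectors do not depend on $\theta$. By (A) and (11), the two response laws are at least $u_\circ/2$, and they differ by $2\epsilon bh^{\beta+d}Av$. With $v$ as in Lemma 3,
$$\chi^2\le72\,\epsilon^2b^2h^{2\beta+2d}/\nu_*^2 .$$
Choose $M=\lceil n^{1/(2\beta+2d)}\rceil$.

*Ensemble with $m<k$.* Lemma 3 supplies a $v$ for which $\chi^2=0$. Choose $M=1$.

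In each case, $n\chi^2\le1/2$ if the constant $b$ is small enough. The Kullback–Leibler divergence between the laws of all $n$ observations is at most $n\chi^2$. By Pinsker's inequality and data processing, the two laws of $g_n(x)$ are within $1/2$ in total variation. Lemma 2 now shows that the average of $\mathbf E\{R(g_n(x),\theta_j)\}$ over $\theta_j$ is at least $c_0$.

Average over the remaining parameters, and use (12). The mean excess risk under the uniform prior is at least
$$bc_0h^\beta\sum_j\int\phi_j(x)\,dx=2^{-d}bc_0h^\beta .$$
The three choices of $M$ give the three lower bounds. ∎

## VII. Conclusions and Future Work

For identical agents that each hold one example, the rank of the loss determines whether an alphabet permits universal consistency. In particular, abstention is necessary and sufficient for real-valued regression with one-bit votes, with no restrictions on the feature distribution or on the rules. In binary classification, abstention is not needed for consistency, but it is needed to attain the centralized rate.

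Several questions remain. We have determined the rate at the smallest alphabet only for balanced losses with finitely many labels. The unbalanced case is not settled here, nor are rates under margin conditions. It would also be natural to give each agent several examples. Its response law would then be a polynomial in $\mathbf P_{XY}$, and the linear argument behind Theorem 2 would have to be replaced.

## Appendix

Lemma 4 is a version of the classical fact that concave functions are generically differentiable; we include a direct proof. Lemma 5 collects standard consequences of the Besicovitch covering theorem [19, Chapter 2], whose use in nonparametric regression is due to Devroye [20]. Lemma 6 is Bernstein's inequality [21, Theorem 2.10].

**Lemma 4.** *Under (B), every finite measure $\mu$ on $\mathcal Y$ has a Bayes action in $\mathcal A_0$.*

*Proof.* The space $C(\mathcal A)$ is separable. So there are labels $y_1,y_2,\dots$ such that the functions $l(\cdot,y_j)$ are dense in $\{l(\cdot,y):y\in\mathcal Y\}$ in the supremum norm. Two actions with equal losses at all the $y_j$ then have the same loss function.

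Fix $\epsilon>0$. Let the $\tau_j$ be independent and uniform on $(0,\epsilon2^{-j})$, and put $\mu_\tau=\mu+\sum_j\tau_j\delta_{y_j}$. The function $H(\mu_\tau)$ is concave in each $\tau_j$. By Fubini's theorem, all its partial derivatives exist almost surely. Fix such a $\tau$.

If $a$ is Bayes for $\mu_\tau$, then $l(a,y_j)$ is a supergradient in the coordinate $\tau_j$, so it equals the $j$th partial derivative. All Bayes actions for $\mu_\tau$ therefore have the same loss function, and are exposed by the normalization of $\mu_\tau$. Each of them satisfies
$$l(a,\mu)\le H(\mu_\tau)\le H(\mu)+\epsilon.$$
Let $\epsilon\to0$, and use the compactness of $\mathcal A_0$ and the continuity of $l(\cdot,\mu)$. ∎

**Lemma 5.** *Let $P$ be a Borel probability measure on $\mathbb R^d$ and let $f\in L^1(P)$. For $P$-almost every $x$,*
$$\liminf_{r\to0}\frac{P(B_r(x))}{r^d}>0\qquad\text{and}\qquad\lim_{r\to0}\frac1{P(B_r(x))}\int_{B_r(x)}f\,dP=f(x).$$
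*If $f\in L^2(P)$, then $x\mapsto\sup_{r>0}P(B_r(x))^{-1}\int_{B_r(x)}|f|\,dP$ belongs to $L^2(P)$.*

**Lemma 6.** *Let $\xi_1,\dots,\xi_n$ be independent, with $|\xi_i|\le b$ and $\sum_i\mathbf E\xi_i^2\le v$. For every $t>0$,*
$$\mathbf P\Big\{\Big|\sum_i(\xi_i-\mathbf E\xi_i)\Big|>\sqrt{2vt}+bt\Big\}\le2e^{-t}.$$
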